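\documentclass[12pt]{amsart}
\usepackage{amssymb}

\parskip=\medskipamount

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{Defn}{Definition}
\newtheorem{Notation}[Defn]{Notation}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}
\newtheorem*{Question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\bg}{\boxplus_\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\ip}[2]{\left\langle #1, #2 \right\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\allowdisplaybreaks[1]

\title[Entropy power inequalities between classical and free convolution]{Coefficient stripping and entropy power inequalities between classical and free convolution}
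\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The high-temperature convolutions $\bg$, $\gamma > 0$, interpolate between the classical and the free convolution. We prove the Stam inequality and the entropy power inequality for every $\bg$ and all measures with finite variance. The inequalities of Shannon and of Szarek and Voiculescu are the two limiting cases. Equality holds only for the laws obtained from a Gaussian by stripping $\gamma$ Jacobi coefficients. For $\gamma \geq 1$, we also show that entropy increases at every step of the central limit theorem. Further results include the entropic central limit theorem and monotonicity of entropy under taking corners, both for all $\gamma$. The proofs rest on an addition formula, valid for any compactly supported measure, whose coefficients are positive kernels produced by repeated stripping.
\end{abstract}

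\maketitle

\section{Introduction}

If a probability measure $\mu$ on $\R$ has finite non-zero variance, its Cauchy transform can be written as
\[
G_\mu(z) = \int_\R \frac{d\mu(x)}{z - x} = \frac{1}{z - m[\mu] - \Var[\mu] \, G_{\mc{J}[\mu]}(z)}
\]
for a unique probability measure $\mc{J}[\mu]$. The map $\mc{J}$, known as coefficient stripping, deletes the first column of Jacobi parameters. Stripping a centered Gaussian of variance $t$ a total of $\gamma$ times leaves the measure $\sigma_t^{(\gamma)}$ with Jacobi parameters
\begin{equation}
\label{Eq:AWK}
\begin{pmatrix}
0, & 0, & 0, & \ldots \\
(\gamma + 1) t, & (\gamma + 2) t, & (\gamma + 3) t, & \ldots
\end{pmatrix}.
\end{equation}
These parameters make sense for real $\gamma \geq 0$, and define the Askey--Wimp--Kerov distributions \cite{AW,Kerov}. Normalized to have variance one, they run from the Gaussian at $\gamma = 0$ to the semicircle at $\gamma = \infty$.

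They are the central limit laws for a family of convolutions $\bg$, found by Benaych-Georges, Cuenca and Gorin \cite{BCG} and by Mergny and Potters \cite{MP}. The operation $\bg$ describes addition of $N \times N$ $\beta$-random matrices in the high-temperature regime $\beta N \to 2 \gamma$. It tends to the classical convolution $\ast$ as $\gamma \to 0$, and to the free convolution $\boxplus$ as $\gamma \to \infty$; see Definition~\ref{Defn:Convolution}. In the same regime, the entropy of a measure with density $p$ is a combination of Shannon's and Voiculescu's entropies,
\[
\chi_\gamma(\mu) = - \int p \log p \,dx + \gamma \iint \log \abs{x - y} \,d\mu(x) \,d\mu(y).
\]

The main result of the article (Theorem~\ref{Thm:EPI}) is that for all $\gamma > 0$ and all $\mu, \nu$ with finite variance,
\begin{equation}
\label{Eq:EPI-intro}
\exp\left( \frac{2 \chi_\gamma(\mu \bg \nu)}{1 + \gamma} \right) \geq \exp\left( \frac{2 \chi_\gamma(\mu)}{1 + \gamma} \right) + \exp\left( \frac{2 \chi_\gamma(\nu)}{1 + \gamma} \right).
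\end{equation}
When $\chi_\gamma(\mu)$ and $\chi_\gamma(\nu)$ are finite, equality holds exactly for translates of the measures~\eqref{Eq:AWK}. Thus Shannon's entropy power inequality \cite{Shannon,Stam,Blachman} and its free analog \cite{SV} are the endpoints of a single family of sharp inequalities. We deduce \eqref{Eq:EPI-intro} from the inequality
\[
\frac{1}{I_\gamma(\mu \bg \nu)} \geq \frac{1}{I_\gamma(\mu)} + \frac{1}{I_\gamma(\nu)}
\]
for the associated Fisher information (Theorem~\ref{Thm:Stam}), which joins the Stam inequalities of \cite{Stam} and \cite{Voi}.

We also prove that for $\gamma \geq 1$ the entropy of the normalized convolution powers of $\mu$ is non-decreasing. The classical and free versions are the theorems of Artstein, Ball, Barthe and Naor \cite{ABBN} and of Shlyakhtenko \cite{Shl}. For $0 < \gamma < 1$ we obtain this monotonicity only when passing from $n$ summands to a multiple of $n$. For all $\gamma > 0$, we prove the analog of Barron's entropic central limit theorem \cite{Barron}, and the analog of the theorem of Shlyakhtenko and Tao \cite{ST} that entropy increases when passing to a corner of a matrix.

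The classical and free proofs of Stam's inequality use a probability space containing both summands, and conditional expectations on it. The definition of $\bg$ supplies no such space, and we use stripping in its place. In \cite{Ans}, Anshelevich showed that stripping turns free convolution semigroups into free heat evolutions, and pointed out that nothing similar happens for the classical convolution. Behind that result is the fact that subordination functions express $\mc{J}[\mu \boxplus \nu]$ exactly in terms of $\mc{J}[\mu]$ and $\mc{J}[\nu]$. We show that at every $\gamma$ there is an inequality of this kind. If $\ell_\mu$ is the transform which turns $\bg$ into multiplication, and $d_\mu$ is a certain Gram kernel of $\mc{J}[\mu]$, then
\[
d_{\mu \bg \nu}(u,v) - d_\mu(u,v) \, \ell_\nu(u) \ell_\nu(v) - \ell_\mu(u) \ell_\mu(v) \, d_\nu(u,v)
\]
is a positive definite kernel. The reason is that one stripping produces a mixture of transforms of the same type, with $\gamma$ raised by $2$. Iterating this gives an addition formula in Jacobi polynomials with positive definite coefficients (Theorem~\ref{Thm:Addition}).

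We end with the relation to other work. That $\mu \bg \nu$ is a positive measure was left open in \cite{MP}. This question is the subject of the recent preprint \cite{Mergny}, and is closely related to the theorem of Suffridge and Ruscheweyh on products of prestarlike functions \cite{Rus}. We claim no priority for positivity; it follows from the addition formula, so we do not need to assume it. At negative integer $\gamma$ the formulas for $\bg$ describe the finite free convolution, for which Stam and entropy power inequalities were proved in \cite{GSS} using hyperbolic polynomials. To our knowledge, no such inequality was known for any $0 < \gamma < \infty$. Extracting positivity from an addition formula is an idea familiar from \cite{Koo}. The Hoeffding-type decomposition in Theorem~\ref{Thm:Kernels}(b) is modeled on \cite{MB,Shl}. The passage from Fisher information to entropy follows \cite{Stam,ABBN}, and uses displacement convexity \cite{McCann,Blower,AGS}.

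\section{Background}

\begin{Notation}
$\mc{P}_2$ is the set of probability measures on $\R$ with finite variance. We write $q_\mu \in L^2(0,1)$ for the quantile function of $\mu$, and give $\mc{P}_2$ the Wasserstein metric $W_2(\mu, \nu) = \norm{q_\mu - q_\nu}$. Convergence in this metric means weak convergence together with convergence of second moments. $D_c$ is the dilation by $c$, $(a)_n = a(a+1) \cdots (a+n-1)$, and
\[
(\partial \varphi)(x,y) = \frac{\varphi(x) - \varphi(y)}{x - y}.
\]
Throughout, $\gamma > 0$, and powers and logarithms are the principal ones.
\end{Notation}

\subsection{Convolutions}

For $\mu \in \mc{P}_2$ and $z \notin \R$, put
\[
f_\mu(z) = \exp\left( - \gamma \int \log(z - x) \,d\mu(x) \right),
\]
so that $f_\mu' = - \gamma G_\mu f_\mu$. There is a unique probability measure $\mc{M}_\gamma[\mu]$, the Markov--Krein transform of $\mu$, such that
\begin{equation}
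\label{Eq:MK}
f_\mu(z) = \int (z - x)^{-\gamma} \,d\mc{M}_\gamma[\mu](x).
\end{equation}
It is the law of the mean of the Dirichlet process with parameter $\gamma \mu$; see \cite{CR,Kerov,LR}. It has mean $m[\mu]$ and variance $\Var[\mu]/(1 + \gamma)$, and is compactly supported if $\mu$ is. Define the \emph{$\gamma$-transform} of $\mu$ by
\[
\ell_\mu(u) = \int e^{u x} \,d\mc{M}_\gamma[\mu](x), \qquad u \in i \R.
\]
For $a > 0$ and $\im z > 0$, let
\[
(T_a g)(z) = \frac{e^{- i \pi a/2}}{\Gamma(a)} \int_0^\infty s^{a-1} e^{i s z} g(- i s) \,ds.
\]
This Laplace transform sends $e^{u x}$ to $(z - x)^{-a}$, and is injective on continuous functions of polynomial growth on the half-line. In particular $f_\mu = T_\gamma \ell_\mu$, and each of $\mu$, $f_\mu$, $\ell_\mu$ determines the others.

\begin{Lemma}
\label{Lemma:Continuity}
A sequence $\mu_n$ converges in $\mc{P}_2$ if and only if $\mc{M}_\gamma[\mu_n]$ does, and then $\mc{M}_\gamma[\lim \mu_n] = \lim \mc{M}_\gamma[\mu_n]$.
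\end{Lemma}

\begin{proof}
Under either assumption, both sequences have bounded second moments. Along any subsequence where both converge weakly, \eqref{Eq:MK} passes to the limit, so each limit determines the other. The means converge, and the variances are in the ratio $1 + \gamma$ both before and after the limit. So second moments converge for one sequence if and only if they do for the other.
\end{proof}

\begin{Defn}
\label{Defn:Convolution}
For $\mu, \nu \in \mc{P}_2$, the measure $\mu \bg \nu$ is determined by
\[
\ell_{\mu \bg \nu} = \ell_\mu \, \ell_\nu.
\]
For $0 < \gamma' < \gamma$, the \emph{$\gamma'$-corner} of $\mu$ is the measure $\mu'$ with $\mc{M}_{\gamma'}[\mu'] = \mc{M}_\gamma[\mu]$.
\end{Defn}

Existence of these measures is part of Theorem~\ref{Thm:Kernels}. By \cite{BCG}, the corner describes the spectrum of a principal submatrix of relative size $\gamma'/\gamma$.

\subsection{Entropy and Fisher information}

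For $\mu \in \mc{P}_2$, write
\[
\chi_\gamma(\mu) = h(\mu) + \gamma \Sigma(\mu), \qquad \Sigma(\mu) = \iint \log \abs{x - y} \,d\mu(x) \,d\mu(y),
\]
where $h$ is the Shannon entropy, equal to $-\infty$ if $\mu$ has no density. Both $h$ and $\Sigma$ are upper semicontinuous on $\mc{P}_2$, with values in $[-\infty, \infty)$. Also $\chi_\gamma(D_c \mu) = \chi_\gamma(\mu) + (1 + \gamma) \log c$.

\begin{Defn}
A real function $\xi \in L^2(\mu)$ is the \emph{score} of $\mu$ if
\begin{equation}
\label{Eq:Score}
\int \xi \varphi \,d\mu = \int \varphi' \,d\mu + \gamma \iint \partial \varphi \,d\mu \,d\mu
\end{equation}
for all $\varphi(x) = 1/(z - x)$, $z \notin \R$. The Fisher information is $I_\gamma(\mu) = \int \xi^2 \,d\mu$, or $\infty$ if there is no score.
\end{Defn}

The right-hand side of \eqref{Eq:Score} is $- G_\mu'(z) + \gamma G_\mu(z)^2$, so the definition says that
\begin{equation}
\label{Eq:Score-f}
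f_\mu''(z) = \gamma f_\mu(z) \int \frac{\xi(x)}{z - x} \,d\mu(x).
\end{equation}
The score is unique and has mean zero. For a nice density $p$, it is the classical score $-p'/p$ plus $\gamma$ times Voiculescu's conjugate variable.

\subsection{Kernels}

A \emph{kernel} is a symmetric function $k(u,v)$ on $i\R \times i\R$, or a symmetric formal power series in $u, v$ with real coefficients. For a function, $k \succeq 0$ means that all matrices $(k(u_i, \bar{u}_j))$ are positive semidefinite. For a series, it means that the matrix of coefficients is. For entire functions, the second property implies the first. Positivity is preserved by sums, products and limits. We write $(g \otimes g)(u,v) = g(u) g(v)$, which is positive whenever $g(\bar{u}) = \overline{g(u)}$.

Let $r = u v$. A symmetric power series $k$ is a power series in $u + v$ and $r$. For $B \in [0,1]$, let $k^B$ be the result of replacing $r$ by $B r$ while keeping $u + v$. Equivalently,
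\[
k^B(u,v) = k(u_B, v_B), \qquad u_B + v_B = u + v, \quad u_B v_B = B u v.
\]
If $u, v \in i \R$, then also $u_B, v_B \in i\R$, since $(u_B - v_B)^2 = (1 - B)(u+v)^2 + B (u - v)^2 \leq 0$. So $k^B$ is defined for functions as well. Clearly $(k_1 k_2)^B = k_1^B k_2^B$. Let $E_\gamma$ denote integration in $B$ against $\gamma B^{\gamma - 1} \,dB$ on $[0,1]$. For a measure $\mu$, define
\[
\pi_\mu = \ell_\mu \otimes \ell_\mu, \qquad d_\mu = E_\gamma[\pi_\mu^B] - \pi_\mu.
\]

We use the Jacobi polynomials $P_k^\gamma(B) = P_k^{(\gamma - 1, 0)}(1 - 2 B)$. Integrating by parts in the Rodrigues formula
\[
B^{\gamma - 1} P_k^\gamma(B) = \frac{1}{k!} \frac{d^k}{dB^k} \left( B^{\gamma - 1 + k} (1 - B)^k \right)
\]
gives, for $b > - \gamma$,
\begin{equation}
\label{Eq:Jacobi}
\int_0^1 B^{\gamma - 1 + b} P_k^\gamma(B) \,dB = \frac{(-b)_k}{(\gamma + b)_{k+1}}, \qquad E_\gamma[P_j^\gamma P_k^\gamma] = \frac{\gamma \, \delta_{jk}}{\gamma + 2k}.
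\end{equation}
Gasper \cite{Gasper} proved that if $\alpha \geq \beta > -1$ and $\alpha + \beta \geq -1$, then a product of two Jacobi polynomials $P_j^{(\alpha, \beta)} P_k^{(\alpha, \beta)}$ is a linear combination of the $P_n^{(\alpha, \beta)}$ with non-negative coefficients. This applies to $P_k^\gamma$ when $\gamma \geq 1$.

\section{Algebraic results}

Let $\mu$ be a unital linear functional on $\R[x]$, not necessarily positive. Define its $\gamma$-transform $\ell(u) = \sum_n c_n u^n$ by
\begin{equation}
\label{Eq:M}
M(z) = \exp\Bigl( \gamma \sum_{k \geq 1} \mu[x^k] \frac{z^k}{k} \Bigr) = \sum_{n \geq 0} (\gamma)_n \, c_n z^n.
\end{equation}
Every real series with $\ell(0) = 1$ comes from exactly one functional. For a compactly supported probability measure, expanding \eqref{Eq:MK} at infinity shows that $\ell = \ell_\mu$.

Next we add atoms. Let
\[
\mu_x = \frac{\gamma \mu + \delta_x}{\gamma + 1}, \qquad \mu_{xy} = \frac{\gamma \mu + \delta_x + \delta_y}{\gamma + 2},
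\]
and define $\mu_{xyw}$ similarly. Write $\ell_x$, $\ell_{xy}$, $\ell_{xyw}$ for their transforms with parameters $\gamma + 1$, $\gamma + 2$, $\gamma + 3$ respectively. Adding an atom at $x$ divides $M(z)$ by $1 - x z$. Hence the coefficient of $u^n$ in $\ell_x$ is a polynomial in $x$ of degree exactly $n$.

\begin{Lemma}
\label{Lemma:Contiguous}
With $\mu$ acting on the variable $x$,
\begin{gather}
u \ell_x' = (u x - \gamma) \ell_x + \gamma \ell, \label{Eq:ODE} \\
\mu[\ell_x] = \ell, \qquad \mu[x \ell_x] = \ell', \label{Eq:Average} \\
\ell_x - \ell_y = \frac{(x - y) u}{\gamma + 1} \, \ell_{xy}. \label{Eq:Difference}
\end{gather}
\end{Lemma}

\begin{proof}
Let $c_{x,n}$ be the coefficients of $\ell_x$. Comparing coefficients in
\[
(1 - x z) \sum_n (\gamma + 1)_n \, c_{x,n} z^n = M(z)
\]
gives $(\gamma + n) c_{x,n} = x c_{x, n-1} + \gamma c_n$, which is \eqref{Eq:ODE}. Next,
\[
\mu\left[ \frac{M(z)}{1 - x z} \right] = M(z) + \frac{z}{\gamma} M'(z) = \sum_n (\gamma + 1)_n \, c_n z^n,
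\]
so $\mu[\ell_x] = \ell$. Applying $\mu$ to \eqref{Eq:ODE} then gives $\mu[x \ell_x] = \ell'$. Finally, \eqref{Eq:Difference} follows from
\[
\frac{M(z)}{1 - x z} - \frac{M(z)}{1 - y z} = \frac{(x - y) z \, M(z)}{(1 - x z)(1 - y z)}
\]
and $(\gamma + 1)_n = (\gamma + 1)(\gamma + 2)_{n-1}$.
\end{proof}

The next proposition plays the role of Bochner's theorem. As $\gamma \to 0$, the kernel in it becomes $\ell(u + v)$.

\begin{Prop}
\label{Prop:Bochner}
For any functional $\mu$,
\[
E_\gamma[\pi_\mu^B] = \mu[\ell_x \otimes \ell_x].
\]
Consequently, $\mu$ is positive if and only if $E_\gamma[\pi_\mu^B] \succeq 0$.
\end{Prop}

\begin{proof}
Let $k = \mu[\ell_x \otimes \ell_x]$. By \eqref{Eq:ODE} and \eqref{Eq:Average},
\[
u v (\partial_u - \partial_v) k = \gamma (v - u) (\pi_\mu - k).
\]
In the coordinates $u + v$ and $r$, we have $r \partial_r = \frac{u v}{v - u} (\partial_u - \partial_v)$. Therefore $(\gamma + r \partial_r) k = \gamma \pi_\mu$. So $k$ is obtained from $\pi_\mu$ by multiplying the coefficient of $r^b$ by $\gamma/(\gamma + b) = E_\gamma[B^b]$. The last statement holds because the coefficients of $\ell_x$ form a basis of $\R[x]$.
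\end{proof}

\begin{Thm}
\label{Thm:Addition}
Let $\mu$ be a compactly supported probability measure, and
\[
C_k = C_k[\gamma, \mu] = \int_0^1 \pi_\mu^B \, P_k^\gamma(B) \, B^{\gamma - 1} \,dB.
\]
Then $d_\mu \succeq 0$, all $C_k \succeq 0$, and
\begin{equation}
\label{Eq:Addition}
\pi_\mu^B - \pi_\mu = d_\mu + \sum_{k \geq 1} (\gamma + 2k) \, C_k \, P_k^\gamma(B).
\end{equation}
Moreover, if $F_{xyw}(u) = (x - y) u \, \ell_{xyw}(u)$ and $d\tau = d\mu_{xy}(w) \,d\mu(x) \,d\mu(y)$, then
\begin{equation}
\label{Eq:C1}
(\gamma + 2) C_1 = \frac{1}{2 (\gamma + 1)^2} \int F \otimes F \,d\tau \succeq d_\mu.
\end{equation}
\end{Thm}

\begin{proof}
Each coefficient of $\pi_\mu^B$ is a polynomial in $B$. So \eqref{Eq:Addition} is its orthogonal expansion, and is a finite sum in each degree. By Proposition~\ref{Prop:Bochner} and Lemma~\ref{Lemma:Contiguous},
\begin{equation}
\label{Eq:Strip}
\begin{split}
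d_\mu & = \frac{1}{2} \iint (\ell_x - \ell_y) \otimes (\ell_x - \ell_y) \,d\mu(x) \,d\mu(y) = r \widetilde{\pi}, \\
\widetilde{\pi} & = \frac{1}{2 (\gamma + 1)^2} \iint (x - y)^2 \, \ell_{xy} \otimes \ell_{xy} \,d\mu(x) \,d\mu(y).
\end{split}
\end{equation}
In particular $d_\mu \succeq 0$. Write $\pi_\mu = \sum_b a_b r^b$, where the $a_b$ are series in $u + v$. By the definition of $d_\mu$,
\[
\widetilde{\pi} = \sum_{b \geq 1} \frac{-b}{\gamma + b} \, a_b r^{b-1}.
\]
For $k \geq 1$,
\[
\frac{(-b)_k}{(\gamma + b)_{k+1}} = \frac{-b}{\gamma + b} \cdot \frac{(-(b-1))_{k-1}}{((\gamma + 2) + (b - 1))_k}.
\]
By \eqref{Eq:Jacobi}, this says that $C_k = r \int_0^1 \widetilde{\pi}^B P_{k-1}^{\gamma + 2}(B) B^{\gamma + 1} \,dB$. In other words,
\begin{equation}
\label{Eq:Recursion}
C_k[\gamma, \mu] = \frac{r}{2 (\gamma + 1)^2} \iint (x - y)^2 \, C_{k-1}[\gamma + 2, \mu_{xy}] \,d\mu(x) \,d\mu(y).
\end{equation}
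Since $\gamma C_0 = E_\gamma[\pi_\mu^B] \succeq 0$ for all $\gamma$ and $\mu$, induction on $k$ gives $C_k \succeq 0$. Finally,
\[
(\gamma + 2) \, C_0[\gamma + 2, \mu_{xy}] = \int \ell_{xyw} \otimes \ell_{xyw} \,d\mu_{xy}(w) \succeq \ell_{xy} \otimes \ell_{xy}.
\]
Substituting in \eqref{Eq:Recursion} with $k = 1$ and comparing with \eqref{Eq:Strip} gives \eqref{Eq:C1}.
\end{proof}

\begin{Thm}
\label{Thm:Kernels}
Convolutions $\bg$ and corners of measures in $\mc{P}_2$ exist and lie in $\mc{P}_2$. For $\mu, \mu_1, \ldots, \mu_n \in \mc{P}_2$, they satisfy the following inequalities.
\begin{enumerate}
\item[(a)]
For any $\gamma > 0$,
\[
\Delta = d_{\mu_1 \bg \mu_2} - d_{\mu_1} \pi_{\mu_2} - \pi_{\mu_1} d_{\mu_2} \succeq 0.
\]
\item[(b)]
Let $\gamma \geq 1$ and $\rho = \mu_1 \bg \cdots \bg \mu_n$, and let $\rho_j$ be the same convolution with $\mu_j$ omitted. Then
\[
(n - 1) \, d_\rho \succeq \sum_{j=1}^n \pi_{\mu_j} d_{\rho_j}.
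\]
\item[(c)]
Let $\mu'$ be the $\gamma'$-corner of $\mu$, with $d_{\mu'}$ computed using the parameter $\gamma'$. Then
\[
(1 + \gamma') \, d_{\mu'} \succeq (1 + \gamma) \, d_\mu.
\]
\end{enumerate}
\end{Thm}

\begin{proof}
Assume first that the given measures are compactly supported. Convolutions and corners exist as functionals by \eqref{Eq:M}. Let $X_j = \pi_{\mu_j}^B - \pi_{\mu_j}$. Expanding $(\pi_{\mu_1} + X_1)(\pi_{\mu_2} + X_2)$ and using \eqref{Eq:Addition} and \eqref{Eq:Jacobi},
\begin{equation}
\label{Eq:Delta}
\Delta = E_\gamma[X_1 X_2] = d_{\mu_1} d_{\mu_2} + \sum_{k \geq 1} \gamma (\gamma + 2k) \, C_k[\gamma, \mu_1] \, C_k[\gamma, \mu_2] \succeq 0.
\end{equation}

For (b), and a non-empty set $S \subset \{1, \ldots, n\}$, let
\[
Q_S = E_\gamma\Bigl[ \prod_{j \in S} X_j \Bigr] \prod_{j \notin S} \pi_{\mu_j}.
\]
By Gasper's theorem, any product of the polynomials $P_k^\gamma$ has non-negative expectation. So \eqref{Eq:Addition} implies that $Q_S \succeq 0$. Expanding as before, $d_\rho = \sum_S Q_S$ and $\pi_{\mu_j} d_{\rho_j} = \sum_{S \not\ni j} Q_S$. The difference of the two sides in (b) is therefore $\sum_S (\abs{S} - 1) Q_S \succeq 0$.

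For (c), formula~\eqref{Eq:Jacobi} with $b = \gamma' - \gamma$ gives $E_{\gamma'}[P_k^\gamma] = (\gamma - \gamma')_k / (\gamma' + 1)_k > 0$. Apply $E_{\gamma'}$ to \eqref{Eq:Addition}, drop the terms with $k \geq 2$, and use \eqref{Eq:C1}:
\[
d_{\mu'} \succeq d_\mu + \frac{\gamma - \gamma'}{\gamma' + 1} (\gamma + 2) C_1 \succeq \frac{\gamma + 1}{\gamma' + 1} \, d_\mu.
\]

By (a), (c) and Proposition~\ref{Prop:Bochner}, the functionals $\mu_1 \bg \mu_2$ and $\mu'$ are positive. The transform of each is the moment generating function of a compactly supported measure. So its series $M$ converges near zero, and its moments grow at most exponentially. Hence these functionals are compactly supported probability measures.

General measures in $\mc{P}_2$ are limits of compactly supported ones. By Lemma~\ref{Lemma:Continuity}, the convolutions and corners of the approximating measures converge to measures with the required transforms. The transforms converge pointwise on $i\R$ and are bounded by $1$. So all the kernels converge, and the inequalities persist.
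\end{proof}

For $\mu \in \mc{P}_2$, let $\ell_x$ again be the $(\gamma + 1)$-transform of $\mu_x$. Thus $T_{\gamma + 1} \ell_x = f_\mu(z)/(z - x)$. In the compactly supported case, solving \eqref{Eq:ODE} gives
\[
\ell_x(u) = E_\gamma\bigl[ e^{(1 - B) u x} \ell_\mu(B u) \bigr],
\]
and this formula extends to $\mc{P}_2$ by Lemma~\ref{Lemma:Continuity}. It shows that for $u \in i\R$, the function $x \mapsto \ell_x(u)$ is continuous and bounded by $1$, and that it converges uniformly when $\mu$ is approximated in $\mc{P}_2$. Hence \eqref{Eq:Average} holds for all $\mu \in \mc{P}_2$, as does
\begin{equation}
\label{Eq:Covariance}
d_\mu = \int (\ell_x - \ell_\mu) \otimes (\ell_x - \ell_\mu) \,d\mu(x).
\end{equation}

\begin{Remark}
Applying $T_{\gamma + 1}$ in both variables turns \eqref{Eq:Covariance} into
\[
\frac{\Var[\mu]}{\gamma^2} \, f_\mu'(z) f_\mu'(\zeta) \int \frac{d\mc{J}[\mu](x)}{(z - x)(\zeta - x)}.
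\]
In this sense $d_\mu$ is the Gram kernel of the stripped measure, and each use of \eqref{Eq:Recursion} is one stripping.
\end{Remark}

\begin{Example}
\label{Example:Gaussian}
Let $\mu \in \mc{P}_2$ have mean zero and variance $(1 + \gamma) t > 0$. By the classical central limit theorem and Lemma~\ref{Lemma:Continuity}, the measures $D_{1/\sqrt{n}} \, \mu^{\bg n}$ converge in $\mc{P}_2$ to the measure $\sigma_t = \sigma_t^{(\gamma)}$ with
\[
\ell_{\sigma_t}(u) = e^{t u^2/2}.
\]
Let $\phi_a = T_a \ell_{\sigma_t}$. Gaussian integration by parts gives $z \phi_{\gamma + 1} - \phi_\gamma = (\gamma + 1) t \, \phi_{\gamma + 2}$, while $G_{\sigma_t} = \phi_{\gamma + 1}/\phi_\gamma$. It follows that $\mc{J}[\sigma_t^{(\gamma)}] = \sigma_t^{(\gamma + 1)}$, and we recover \eqref{Eq:AWK}. Translates of the measures $\sigma_t$, $t > 0$, will be called \emph{$\gamma$-Gaussian}.
\end{Example}

\section{Fisher information}

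For $a \in L^2(\mu)$, denote
\[
g_a = \int a(x) (\ell_x - \ell_\mu) \,d\mu(x).
\]
For real $a$, formula~\eqref{Eq:Covariance} and the Cauchy--Schwarz inequality give $g_a \otimes g_a \preceq \norm{a}^2 d_\mu$.

\begin{Prop}
\label{Prop:Fisher}
A real $\xi \in L^2(\mu)$ with mean zero is the score of $\mu \in \mc{P}_2$ if and only if $g_\xi(u) = u \ell_\mu(u)$. Moreover,
\[
\frac{1}{I_\gamma(\mu)} = \max \{ c \geq 0 : d_\mu \succeq c \, r \pi_\mu \}.
\]
\end{Prop}

\begin{proof}
We have
\[
T_{\gamma + 1} g_\xi = f_\mu(z) \int \frac{\xi(x)}{z - x} \,d\mu(x), \qquad T_{\gamma + 1}(u \ell_\mu) = \frac{1}{\gamma} f_\mu''(z).
\]
So the first statement is \eqref{Eq:Score-f}. By \eqref{Eq:Covariance}, for $c > 0$ the inequality $d_\mu \succeq c \, r \pi_\mu$ says that
\[
\bigl( x \mapsto \ell_x(u) - \ell_\mu(u) \bigr) \longmapsto u \ell_\mu(u), \qquad u \in i\R,
\]
extends to a linear functional on $L^2(\mu)$ of norm at most $c^{-1/2}$. Equivalently, $g_\xi = u \ell_\mu$ for some $\xi$ with mean zero and $\norm{\xi}^2 \leq 1/c$. The function $\bar{\xi}$ has the same properties, so $\xi$ can be taken real.
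\end{proof}

\begin{Example}
\label{Example:Affine}
By \eqref{Eq:Average}, the score of $\mu$ is $\kappa (x - m[\mu])$ if and only if
\[
\kappa (\ell_\mu' - m[\mu] \ell_\mu) = u \ell_\mu.
\]
Since $\abs{\ell_\mu} \leq 1$ on $i\R$, this forces $\kappa > 0$. So the measures with an affine score are exactly the $\gamma$-Gaussian ones, and $I_\gamma(\sigma_t) = (1 + \gamma)/t$.
\end{Example}

To determine the cases of equality below, we need a lower bound on the kernel $\Delta$ of Theorem~\ref{Thm:Kernels}(a).

\begin{Lemma}
\label{Lemma:Strict}
For $j = 1, 2$, let $\mu_j \in \mc{P}_2$, let $a_j$ be a bounded continuous real function, and let $c_j = \Cov_{\mu_j}(a_j, x)$. Compute $g_{a_j}$ with respect to $\mu_j$, and put
\[
e = c_1 \ell_{\mu_1} g_{a_2} - c_2 g_{a_1} \ell_{\mu_2}.
\]
Then $e \otimes e \preceq K \Delta$ for some $K < \infty$.
\end{Lemma}

\begin{proof}
By approximation, it suffices to treat compactly supported measures, with $K$ controlled by $\gamma$, the supremum norms of the $a_j$, and the second moments of the $\mu_j$. All constants below are of this kind. We may assume that $a_j$ has mean zero.

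Fix $j$ and drop it from the notation. Integrating \eqref{Eq:ODE} against $a \,d\mu$ gives $g_a' + \gamma g_a/u = c \ell + g_{xa}$. Thus
\begin{equation}
\label{Eq:h}
(\gamma + 1) \frac{g_a}{u} = c \ell + h_a, \qquad \text{where } h_a = g_{xa} - u \Bigl( \frac{g_a}{u} \Bigr)'.
\end{equation}
Let $F$ and $\tau$ be as in Theorem~\ref{Thm:Addition}. By \eqref{Eq:Difference}, and \eqref{Eq:Average} applied to $\mu_{xy}$, for any continuous $b$
\[
g_b = \int \frac{b(x) - b(y)}{2 (\gamma + 1)} \, F_{xyw} \,d\tau, \qquad
u \Bigl( \frac{g_a}{u} \Bigr)' = \int \frac{a(x) - a(y)}{2 (\gamma + 1)} \, w \, F_{xyw} \,d\tau.
\]
All three marginals of $\tau$ equal $\mu$. So $g_a$ and $h_a$ are integrals of $F$ against functions with controlled $L^2(\tau)$ norms. By \eqref{Eq:C1} and the Cauchy--Schwarz inequality,
\[
g_a \otimes g_a \preceq K_1 C_1[\gamma, \mu], \qquad h_a \otimes h_a \preceq K_1 C_1[\gamma, \mu].
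\]

Now compute $(\gamma + 1) g_{a_1} g_{a_2}/u$ in two ways, using \eqref{Eq:h} for $j = 1$ and for $j = 2$. This gives $e = g_{a_1} h_{a_2} - h_{a_1} g_{a_2}$. Therefore
\[
e \otimes e \preceq 4 K_1^2 \, C_1[\gamma, \mu_1] \, C_1[\gamma, \mu_2] \preceq \frac{4 K_1^2}{\gamma (\gamma + 2)} \, \Delta,
\]
where the last step is \eqref{Eq:Delta}.
\end{proof}

\begin{Thm}
\label{Thm:Stam}
Let $\mu, \mu_1, \ldots, \mu_n \in \mc{P}_2$, and let $\rho, \rho_j, \mu'$ be as in Theorem~\ref{Thm:Kernels}.
\begin{enumerate}
\item[(a)]
For any $\gamma > 0$,
\[
\frac{1}{I_\gamma(\mu_1 \bg \mu_2)} \geq \frac{1}{I_\gamma(\mu_1)} + \frac{1}{I_\gamma(\mu_2)}.
\]
If $I_\gamma(\mu_1)$ and $I_\gamma(\mu_2)$ are finite, equality holds if and only if both measures are $\gamma$-Gaussian.
\item[(b)]
For $\gamma \geq 1$,
\[
\frac{n - 1}{I_\gamma(\rho)} \geq \sum_{j=1}^n \frac{1}{I_\gamma(\rho_j)}.
\]
\item[(c)]
For $0 < \gamma' < \gamma$,
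\[
\frac{I_{\gamma'}(\mu')}{1 + \gamma'} \leq \frac{I_\gamma(\mu)}{1 + \gamma}.
\]
\end{enumerate}
\end{Thm}

\begin{proof}
Write $I_j = I_\gamma(\mu_j)$ and $I = I_\gamma(\mu_1 \bg \mu_2)$. By Theorem~\ref{Thm:Kernels}(a) and Proposition~\ref{Prop:Fisher},
\[
d_{\mu_1 \bg \mu_2} \succeq d_{\mu_1} \pi_{\mu_2} + \pi_{\mu_1} d_{\mu_2} \succeq \left( \frac{1}{I_1} + \frac{1}{I_2} \right) r \, \pi_{\mu_1 \bg \mu_2}.
\]
A second use of Proposition~\ref{Prop:Fisher} gives the inequality in (a). Parts (b) and (c) follow in the same way from the other two parts of Theorem~\ref{Thm:Kernels}.

By Example~\ref{Example:Affine}, $\gamma$-Gaussian measures give equality in (a). Conversely, suppose that equality holds with $I_1, I_2$ finite. Let $\xi_j$ be the scores and $\theta_j = I/I_j$, so that $\theta_1 + \theta_2 = 1$. Take $a_j$, $c_j$, $e$ as in Lemma~\ref{Lemma:Strict}, with $a_j$ of mean zero. For real $\eps$, put
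\[
b_1 = \theta_1 \xi_1 - \eps c_2 a_1, \qquad b_2 = \theta_2 \xi_2 + \eps c_1 a_2.
\]
Then
\[
u \, \ell_{\mu_1} \ell_{\mu_2} = g_{b_1} \ell_{\mu_2} + \ell_{\mu_1} g_{b_2} - \eps e.
\]
The tensor squares of the three terms are dominated by $\norm{b_1}^2 d_{\mu_1} \pi_{\mu_2}$, $\norm{b_2}^2 \pi_{\mu_1} d_{\mu_2}$ and $K \eps^2 \Delta$ respectively. The kernels $d_{\mu_1} \pi_{\mu_2}$, $\pi_{\mu_1} d_{\mu_2}$ and $\Delta$ add up to $d_{\mu_1 \bg \mu_2}$. So by the Cauchy--Schwarz inequality and Proposition~\ref{Prop:Fisher},
\[
I \leq \norm{b_1}^2 + \norm{b_2}^2 + K \eps^2.
\]
This is an equality at $\eps = 0$, so the term linear in $\eps$ vanishes:
\[
\theta_1 \Cov_{\mu_2}(a_2, x) \int \xi_1 a_1 \,d\mu_1 = \theta_2 \Cov_{\mu_1}(a_1, x) \int \xi_2 a_2 \,d\mu_2.
\]
A point mass has infinite Fisher information, so we can fix $a_2$ with $\Cov_{\mu_2}(a_2, x) \neq 0$. Since $a_1$ is arbitrary, $\xi_1$ is affine. By Example~\ref{Example:Affine}, $\mu_1$ is $\gamma$-Gaussian, and by symmetry so is $\mu_2$.
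\end{proof}

\section{Entropy}

The following lemma expresses the displacement concavity of $\chi_\gamma$. The argument is standard \cite{McCann,Blower}, and we include it because our score is defined in a weak sense.

\begin{Lemma}
\label{Lemma:Concavity}
Let $\mu \in \mc{P}_2$ have a score $\xi$. Then $\chi_\gamma(\mu)$ is finite, and for all $\nu \in \mc{P}_2$,
\[
\chi_\gamma(\nu) - \chi_\gamma(\mu) \leq \ip{\xi \circ q_\mu}{q_\nu - q_\mu} \leq \sqrt{I_\gamma(\mu)} \; W_2(\mu, \nu).
\]
\end{Lemma}

\begin{proof}
The Poisson kernel is a combination of two resolvents. So by Fubini's theorem, \eqref{Eq:Score} holds for the Poisson integral $\varphi_\eps$, at height $\eps$, of any bounded measurable function $\varphi$. Taking for $\varphi$ the indicator function of $(a, \infty)$, we see that the Poisson integral of $\mu$ at $a + i \eps$ is at most $\norm{\xi}$. Thus $\mu$ has a bounded density, and $h(\mu)$ and $\Sigma(\mu)$ are finite.

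Let $\varphi \in L^2(\mu)$ be non-decreasing. Truncate it, take the Poisson integral, and then remove these two approximations in reverse order. All integrands on the right-hand side of \eqref{Eq:Score} are non-negative and converge almost everywhere. So by Fatou's lemma,
\[
\int \varphi' \,d\mu + \gamma \iint \partial \varphi \,d\mu \,d\mu \leq \int \xi \varphi \,d\mu.
\]
For $\varphi(x) = x$, dominated convergence applies, and gives $\int \xi x \,d\mu = 1 + \gamma$.

We may assume that $\chi_\gamma(\nu) > - \infty$, so that $\nu$ has a density. Let $\varphi$ be the non-decreasing map taking $\mu$ to $\nu$. Changing variables and using $\log s \leq s - 1$,
\[
\chi_\gamma(\nu) - \chi_\gamma(\mu) = \int \log \varphi' \,d\mu + \gamma \iint \log \partial \varphi \,d\mu \,d\mu \leq \int \xi(x) (\varphi(x) - x) \,d\mu(x).
\]
Since $\varphi \circ q_\mu = q_\nu$, this is the claim.
\end{proof}

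\begin{Defn}
The \emph{entropy power} of $\mu \in \mc{P}_2$ is
\[
N_\gamma(\mu) = \exp\left( \frac{2}{1 + \gamma} \bigl( \chi_\gamma(\mu) - \chi_\gamma(\sigma_1^{(\gamma)}) \bigr) \right).
\]
Thus $N_\gamma(D_c \mu) = c^2 N_\gamma(\mu)$ and $N_\gamma(\sigma_t) = t$.
\end{Defn}

\begin{Prop}
\label{Prop:de-Bruijn}
Let $\mu \in \mc{P}_2$ and $\mu_t = \mu \bg \sigma_t$. Then for $t > 0$,
\begin{equation}
\label{Eq:de-Bruijn}
\chi_\gamma(\mu) = \chi_\gamma(\mu_t) - \frac{1}{2} \int_0^t I_\gamma(\mu_s) \,ds,
\end{equation}
and for any $c > 0$,
\begin{equation}
\label{Eq:Integral}
\log \frac{N_\gamma(\mu)}{c} = \lim_{R \to \infty} \int_0^R \left( \frac{1}{1 + t} - \frac{c \, I_\gamma(\mu_{ct})}{1 + \gamma} \right) dt.
\end{equation}
In both formulas the value $-\infty$ is allowed.
\end{Prop}

\begin{proof}
By Theorem~\ref{Thm:Stam}(a), $I_\gamma(\mu_t) \leq (1 + \gamma)/t$. Let $\xi_t$ be the score of $\mu_t$, and $q_t$ its quantile function. We first find the evolution equation for $q_t$.

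Let $k_t(z) = (2 \pi t)^{-1/2} e^{- z^2/2t}$ and $f_t = f_{\mu_t}$. For $\im z > 0$, a shift of the contour gives
\[
f_t(z) = \int_\R f_\mu(z - y) k_t(y) \,dy = \int_\R f_\mu(y + i) \, k_t(z - y - i) \,dy.
\]
So $f_t$ extends from the upper half-plane to an entire function, which is smooth in $t > 0$ and satisfies $\partial_t f_t = f_t''/2$. By the definition of $f_{\mu_t}$, the modulus $\abs{f_t(x + i y)}$ decreases in $y > 0$. Hence $f_t$ has no real zeros, and $\mu_t$ has a density $p_t(x)$ which is smooth in $(t,x)$.

On the real line, $\im \log f_t(x) = - \pi \gamma \, \mu_t((x, \infty))$. Also, by \eqref{Eq:Score-f} and Stieltjes inversion, $\im (f_t''/f_t) = - \pi \gamma \, \xi_t p_t$. Therefore
\begin{equation}
\label{Eq:Continuity}
\partial_t \, \mu_t((-\infty, x]) = - \frac{1}{2} \xi_t(x) p_t(x), \qquad \xi_t p_t = - p_t' + 2 \gamma H_t p_t,
\end{equation}
where $H_t = - \re (f_t'/\gamma f_t)$ is smooth. In particular $\partial_t p_t = \frac{1}{2} p_t'' - \gamma (H_t p_t)'$, and the strong maximum principle shows that $p_t > 0$. Now \eqref{Eq:Continuity} gives $\partial_t q_t = \frac{1}{2} \xi_t \circ q_t$. By the bound on $I_\gamma(\mu_t)$, the curve $t \mapsto q_t \in L^2(0,1)$ is locally Lipschitz on $(0, \infty)$, and has this derivative for almost every $t$.

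By Lemma~\ref{Lemma:Concavity}, $\chi_\gamma(\mu_t)$ is also locally Lipschitz, and the function
\[
s \mapsto \chi_\gamma(\mu_s) - \ip{\xi_t \circ q_t}{q_s}
\]
has a maximum at $s = t$. So $\frac{d}{dt} \chi_\gamma(\mu_t) = \frac{1}{2} I_\gamma(\mu_t)$ almost everywhere.

To obtain \eqref{Eq:de-Bruijn}, it remains to show that $\chi_\gamma(\mu_t) \to \chi_\gamma(\mu)$ as $t \to 0$. By Lemma~\ref{Lemma:Continuity}, $\mu_t \to \mu$, so the limit is at most $\chi_\gamma(\mu)$ by upper semicontinuity. If $\chi_\gamma(\mu)$ is finite, then by Lemma~\ref{Lemma:Concavity}, for almost every $s < t$,
\[
\frac{d}{ds} \norm{q_s - q_\mu}^2 = \ip{\xi_s \circ q_s}{q_s - q_\mu} \leq \chi_\gamma(\mu_s) - \chi_\gamma(\mu) \leq \chi_\gamma(\mu_t) - \chi_\gamma(\mu).
\]
Integrating over $(0,t)$ gives $\chi_\gamma(\mu_t) \geq \chi_\gamma(\mu)$.

Finally, as $t \to \infty$, the measures $D_{1/\sqrt{t}} \, \mu_t = (D_{1/\sqrt{t}} \, \mu) \bg \sigma_1$ converge to $\sigma_1$, and have Fisher information at most $1 + \gamma$. Applying Lemma~\ref{Lemma:Concavity} in both directions, we get $N_\gamma(\mu_t)/t \to 1$. Together with \eqref{Eq:de-Bruijn} at time $c R$, this proves \eqref{Eq:Integral}.
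\end{proof}

\begin{Thm}
\label{Thm:EPI}
Let $\mu, \mu_1, \ldots, \mu_n \in \mc{P}_2$, and let $\rho, \rho_j, \mu'$ be as in Theorem~\ref{Thm:Kernels}.
\begin{enumerate}
\item[(a)]
For any $\gamma > 0$,
\[
N_\gamma(\mu_1 \bg \mu_2) \geq N_\gamma(\mu_1) + N_\gamma(\mu_2).
\]
If both terms on the right are non-zero, equality holds if and only if both measures are $\gamma$-Gaussian.
\item[(b)]
For $\gamma \geq 1$,
\[
(n - 1) N_\gamma(\rho) \geq \sum_{j=1}^n N_\gamma(\rho_j).
\]
\item[(c)]
For $0 < \gamma' < \gamma$, $N_{\gamma'}(\mu') \geq N_\gamma(\mu)$.
\end{enumerate}
\end{Thm}

\begin{proof}
The inequality in (a) is the case $n = 2$ of the one in (b), so we prove them together. Let $N_j = N_\gamma(\rho_j)$ and $N = \frac{1}{n-1} \sum_j N_j$. By Theorem~\ref{Thm:Stam}(a), convolution does not increase Fisher information. So by \eqref{Eq:Integral}, it does not decrease entropy power. This settles the case when $N_j \geq N$ for some $j$.

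Otherwise, the numbers $t_j = N - N_j$ are positive, and satisfy
\[
\sum_j t_j = N, \qquad \sum_{k \neq j} t_k = N_j > 0.
\]
Apply Theorem~\ref{Thm:Stam} to the measures $\mu_j \bg \sigma_{t_j t}$. With $I(t) = I_\gamma(\rho \bg \sigma_{N t})$ and $I_j(t) = I_\gamma(\rho_j \bg \sigma_{N_j t})$, it gives $\sum_j 1/I_j(t) \leq (n-1)/I(t)$. By the Cauchy--Schwarz inequality,
\[
(n-1)^2 N^2 \leq \Bigl( \sum_j N_j^2 I_j(t) \Bigr) \Bigl( \sum_j \frac{1}{I_j(t)} \Bigr) \leq \frac{n - 1}{I(t)} \sum_j N_j^2 I_j(t).
\]
In terms of the weights $w_j = N_j/((n-1) N)$, which add up to $1$, this says that
\[
N I(t) \leq \sum_j w_j N_j I_j(t).
\]
Now use \eqref{Eq:Integral} for $\rho$ with $c = N$, and for $\rho_j$ with $c = N_j$:
\[
\log \frac{N_\gamma(\rho)}{N} \geq \sum_j w_j \log \frac{N_\gamma(\rho_j)}{N_j} = 0.
\]

Suppose that equality holds in (a), with both terms non-zero. Then we are in the second case above, and the Stam inequality for $\mu_j \bg \sigma_{t_j t}$ is an equality for almost every $t$. By Theorem~\ref{Thm:Stam}(a), these measures are $\gamma$-Gaussian. So $\ell_{\mu_j}$ is the exponential of a polynomial of degree at most two. Since $\mu_j$ is not a point mass, it is $\gamma$-Gaussian. The converse follows from $N_\gamma(\sigma_t) = t$.

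For (c), comparing transforms shows that $\mu' \boxplus_{\gamma'} \sigma_t^{(\gamma')}$ is the $\gamma'$-corner of $\mu \bg \sigma_t^{(\gamma)}$. Apply Theorem~\ref{Thm:Stam}(c) and \eqref{Eq:Integral}.
\end{proof}

\begin{Cor}
\label{Cor:CLT}
Let $\mu \in \mc{P}_2$ have mean zero and variance $1 + \gamma$, and let $\nu_n = D_{1/\sqrt{n}} \, \mu^{\bg n}$.
\begin{enumerate}
\item[(a)]
For $\gamma \geq 1$, the sequence $\chi_\gamma(\nu_n)$ is non-decreasing, and $I_\gamma(\nu_n)$ is non-increasing.
\item[(b)]
For any $\gamma > 0$, $\chi_\gamma(\nu_{kn}) \geq \chi_\gamma(\nu_n)$ for all $k, n \geq 1$. If $\chi_\gamma(\mu) > -\infty$, then $\chi_\gamma(\nu_n) \to \chi_\gamma(\sigma_1)$.
\end{enumerate}
\end{Cor}

\begin{proof}
The inequalities follow from Theorems~\ref{Thm:Stam} and \ref{Thm:EPI} for equal summands, and scaling. For the limit, Theorem~\ref{Thm:Stam}(a) gives $I_\gamma(\nu_n \bg \sigma_s) \leq I_\gamma(\mu \bg \sigma_s)$. So by \eqref{Eq:de-Bruijn},
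\[
0 \leq \chi_\gamma(\nu_n \bg \sigma_t) - \chi_\gamma(\nu_n) \leq \chi_\gamma(\mu \bg \sigma_t) - \chi_\gamma(\mu).
\]
The right-hand side does not depend on $n$, and tends to zero with $t$. For fixed $t$, the measures $\nu_n \bg \sigma_t$ converge to $\sigma_{1+t}$ and have bounded Fisher information. So their entropies converge to $\chi_\gamma(\sigma_{1+t})$ by Lemma~\ref{Lemma:Concavity}. Let $n \to \infty$, and then $t \to 0$.
\end{proof}

\begin{Remark}
Let $\mu, \nu$ have bounded, compactly supported densities, and $\rho_\gamma = \mu \bg \nu$. By Section~8 of \cite{BCG}, the moments of $\rho_\gamma$ converge to those of $\mu \ast \nu$ as $\gamma \to 0$, and to those of $\mu \boxplus \nu$ as $\gamma \to \infty$. The limits are compactly supported, so the convergence holds in $\mc{P}_2$. Since $h$ and $\Sigma$ are upper semicontinuous, the two limits of \eqref{Eq:EPI-intro} give
\[
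e^{2 h(\mu \ast \nu)} \geq e^{2 h(\mu)} + e^{2 h(\nu)}, \qquad e^{2 \Sigma(\mu \boxplus \nu)} \geq e^{2 \Sigma(\mu)} + e^{2 \Sigma(\nu)}.
\]
These are the inequalities of Shannon and of Szarek and Voiculescu. In the same way, letting $\gamma \to \infty$ in Corollary~\ref{Cor:CLT}(a) recovers, for such measures, the one-variable monotonicity theorem of \cite{Shl}.
\end{Remark}

\begin{Question}
Does Theorem~\ref{Thm:EPI}(b) hold for $0 < \gamma < 1$ and $n \geq 3$? The restriction $\gamma \geq 1$ entered only through Gasper's theorem, whose conclusion fails in this range, since $E_\gamma[(P_1^\gamma)^3] < 0$ there.
\end{Question}

\end{document}
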